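\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
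\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\TN}{\operatorname{T}_N}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Power savings for cat maps modulo arbitrary integers]
{On power savings in quantum ergodicity for higher dimensional cat maps
modulo arbitrary integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Bhakta and I.~E.~Shparlinski (2025, 2026) have shown that, for a
non-degenerate matrix $A\in\Sp(2d,\Z)$, the eigenfunctions of the quantised
cat map equidistribute with a power saving as the modulus $N$ runs through
the powers of a suitable fixed prime. We determine \emph{all} sequences of
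moduli with a power saving, in every dimension and with no non-degeneracy
assumption. The criterion is a congruence for the symplectic form along the
orbits of $A$. For non-degenerate $A$ it gives explicit sequences of almost
linear, rather than exponential, growth. For hyperbolic $A$ and $d=1$ it says
that the order of $A$ modulo the least integer whose cube is divisible by $N$
must exceed a power of $N$. For non-degenerate $A$, $d\ge2$, and all moduli
composed of small primes, we also obtain the exponent $1/(2d+1)$, which
improves the exponents known for prime powers.
\end{abstract}

\keywords{Quantum unique ergodicity, cat map, exponential sums, composite moduli}
\subjclass[2020]{11L07, 11B30, 81Q50}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quantised cat maps and the discrepancy}

We work with the quantised cat map of Hannay and Berry~\cite{HB}, in the
notation of~\cite{BS1,KORS}. Put $\e(z)=\exp(2\pi i z)$ and $\e_q(z)=\e(z/q)$.
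To a row vector $\vu=(\vu_1,\vu_2)\in\Z^d\times\Z^d$ one attaches the unitary
operator
\begin{equation}\label{eq:TN}
(\TN(\vu)\varphi)(\vw)=\e_{2N}(\vu_1\cdot\vu_2)\,\e_N(\vu_2\cdot\vw)\,
\varphi(\vw+\vu_1)
\end{equation}
on $\HN=L^2((\Z/N\Z)^d)$. With
$\omega(\vu,\vv)=\vu_1\cdot\vv_2-\vu_2\cdot\vv_1$ we have
\begin{equation}\label{eq:law}
\TN(\vu)\TN(\vv)=\e_{2N}(\omega(\vu,\vv))\TN(\vu+\vv).
\end{equation}
A smooth real function $f$ on $\TT^{2d}=\R^{2d}/\Z^{2d}$ is quantised as
$\OPN(f)=\sum_{\vu}\widehat f(\vu)\TN(\vu)$.

Let $A\in\Sp(2d,\Z)$ satisfy the usual parity condition $A\equiv I\pmod 2$.
Its quantisation is a unitary operator $U_N(A)$ on $\HN$ with
\begin{equation}\label{eq:Egorov}
U_N(A)^*\TN(\vu)U_N(A)=\TN(\vu A),\qquad \vu\in\Z^{2d}.
\end{equation}
If $\varPsi_N(A)$ is the set of its eigenfunctions of norm one, then the
\emph{discrepancy} is
\[
\Delta_A(f,N)=\max_{\psi\in\varPsi_N(A)}
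\left|\langle\OPN(f)\psi,\psi\rangle-\int_{\TT^{2d}}f(\vx)\,d\vx\right|.
\]
We say that an infinite set $\cN$ of positive integers \emph{admits a power
saving} if there is $\delta>0$ such that $\Delta_A(f,N)\ll_f N^{-\delta}$ for
all $f\in C^\infty(\TT^{2d})$ and $N\in\cN$. We call $A$
\emph{non-degenerate} if its characteristic polynomial is irreducible over
$\Q$, and neither an eigenvalue nor a ratio of two distinct eigenvalues is a
root of unity.

For $d=1$, Kurlberg and Rudnick~\cite{KR} have proved that
$\Delta_A(f,N)\to0$ along a set of density one, and by~\cite{FND} some moduli
do have to be excluded. Bourgain~\cite{BouCat} has treated all primes $N$
modulo which $A$ has order at least $N^\eps$, and has deduced a power saving
for almost all $N$. Ostafe, Shparlinski and Voloch~\cite{OSV} have made this
saving explicit. For $d\ge 2$, Kurlberg, Ostafe, Rudnick and
Shparlinski~\cite{KORS} have proved that $\Delta_A(f,N)\to0$ for almost all
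$N$, starting from a power saving for almost all primes which split completely.

Bhakta and Shparlinski~\cite{BS1} have asked for explicit sequences which admit
a power saving, and have constructed one. They take a non-degenerate $A$ and a
fixed prime $p>2d$ modulo which its characteristic polynomial has $2d$ distinct
roots, and show that
\[
\Delta_A(f,N)\le N^{-\kappa_d+o(1)},\qquad N=p^k,\quad k\to\infty,
\]
where $\kappa_1=1/4$, $\kappa_2=1/7$ and $\kappa_d\sim1/(4d)$. In the recent
work~\cite{BS2}, for the same moduli, they replace $\kappa_d$ by an exponent
$\eta_d\sim 1/(2d)$ which satisfies
\begin{equation}\label{eq:eta}
\eta_1=\frac14,\qquad \eta_2=\frac16,\qquad \eta_3=\frac{43}{330},\qquad
\eta_d\le\frac{d}{2d^2+d+1}.
\end{equation}
They also note there that slowly growing sequences are preferable. We solve the
following complete form of their problem.

\begin{prob}\label{prob}
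Determine all sequences $\cN$ which admit a power saving.
\end{prob}

\subsection{The criterion and the discrepancy bounds}

For $\vu\in\Z^{2d}$ let
\[
F_\vu(t)=\omega(\vu,\vu A^t),\qquad
\cM_N(\vu)=\max_{\psi\in\varPsi_N(A)}|\langle\TN(\vu)\psi,\psi\rangle|.
\]
We define $\pi_N(\vu)$ as the least integer $n\ge1$ such that
\begin{equation}\label{eq:linear}
F_\vu(nt)\equiv tF_\vu(n)\pmod N\qquad\text{for all }t\in\Z.
\end{equation}
It does not exceed the order $\ord(A,N)$ of $A$ modulo $N$. Finally, we put
\[
\rho_A(N)=\min_{\vu\in\Z^{2d}\setminus\{\mathbf 0\}}
\max\{\|\vu\|,\pi_N(\vu)\}.
\]
Our main result assumes nothing about the factorisation of $N$ or about the
eigenvalues of $A$.

\begin{theorem}\label{thm:main}
Let $A\in\Sp(2d,\Z)$ with $A\equiv I\pmod 2$. A sequence $\cN$ admits a power
saving if and only if
\begin{equation}\label{eq:criterion}
\liminf_{\substack{N\to\infty\\ N\in\cN}}\frac{\log\rho_A(N)}{\log N}>0.
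\end{equation}
More precisely, for all $N\ge1$ and $\vu\in\Z^{2d}$:
\begin{itemize}
\item[(i)] we have $\cM_N(2\vu)\ge1/(2\pi_N(\vu))$;
\item[(ii)] if $\eps>0$ and $\pi_N(\vu)>N^\eps$, then
$\cM_N(\vu)\ll N^{-\delta}$, where $\delta>0$ and the implied constant depend
only on $d$ and $\eps$.
\end{itemize}
\end{theorem}

For the matrices of~\cite{BS1,BS2}, one good divisor of $N$ is enough, whatever
the complementary divisor may be.

\begin{cor}\label{cor:explicit}
Let $A$ be non-degenerate and let $0<\eps\le1$. Each of the following sets
admits a power saving, with an exponent depending only on $d$ and $\eps$:
\begin{itemize}
\item[(i)] the integers $N$ with a divisor $M\ge N^\eps$ whose prime factors
are all at most $(\log N)^{1/(2d+1)}$;
\item[(ii)] the integers $N$ with a prime divisor $p\ge N^\eps$ outside a
certain set of primes, which has $O(x^\eps)$ elements up to $x$.
\end{itemize}
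\end{cor}

Part~(i) covers the powers of any integer $m\ge2$, the factorials, and the
explicit increasing sequence
\[
N_k=2^{\lfloor\eps\log_2k\rfloor}k\le k^{1+\eps},\qquad k=1,2,\ldots,
\]
which does not depend on $A$.

For $d=1$ the criterion is a condition on a single multiplicative order. Let
$N^\flat$ be the least positive integer whose cube is divisible by $N$.

\begin{cor}\label{cor:d=1}
Let $d=1$ and $|\tr A|>2$. A sequence $\cN$ admits a power saving if and only
if, for some $\eps>0$, we have $\ord(A,N^\flat)\ge N^\eps$ for all large
$N\in\cN$.
\end{cor}

One cannot replace $N^\flat$ by $N$ here. Indeed, Remark~\ref{rem:cubes} gives
a sequence with $\ord(A,N)\gg N^{2/3}$ and no power saving.

The exponent $\delta$ in Theorem~\ref{thm:main} is effective but very small.
For a class of moduli containing all those of~\cite{BS1,BS2} we have an
explicit exponent.

\begin{theorem}\label{thm:smooth}
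Let $A$ be non-degenerate. As $N\to\infty$ through the integers with no prime
factor exceeding $(\log N)^{1/(2d+1)}$, we have
\[
\Delta_A(f,N)\le N^{-1/\max\{4,\,2d+1\}+o(1)}.
\]
\end{theorem}

By~\eqref{eq:eta}, this exponent is larger than $\eta_d$ for every $d\ge2$ and
equals $\eta_1$ for $d=1$. The modulus may be even, and its prime factors may
be ramified or fail to split. We do not claim that the exponent is optimal.
Remark~\ref{rem:cubes} shows that it cannot exceed $1/3$.

The works~\cite{BS1,BS2,BouCat,KORS,KR,OSV} bound matrix elements through
moments of an averaged operator. We use the commutation relation instead, which
leads to a single twisted exponential sum with $F_\vu(t)$. Its estimation for
an arbitrary modulus, in Sections~\ref{sec:rings} and~\ref{sec:arbitrary}, uses
the sum-product method of Bourgain, Glibichuk and Konyagin~\cite{BGK}. The
closest earlier bounds known to us are those of Bourgain for subgroups of
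$(\Z/N\Z)^*$ with $N$ arbitrary~\cite{BouZq} and for finite commutative
rings~\cite{BouRing}.

\subsection{Notation}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\le cY$ for a constant $c$. Unless stated
otherwise, $c$ may depend on $A$ and $\eps$, but not on $N$ or $\vu$. The
letters $p$ and $\ell$ denote primes. We use $\nu_p$ for the $p$-adic order,
extended to $\overline{\Q}_p$, and $\Z_p$ for the $p$-adic integers. The number
of prime factors of $n$, counted with multiplicity, is $\Omega(n)$.

The symbol $\E$ denotes the mean over a finite set or, for a periodic function
of integer variables, the mean over a period. Proportions are understood in the
same way. In twists $\e(\theta t)$ the number $\theta$ is always rational.

Rings have an identity element. An $r\times r$ matrix modulo $q$ generates a
ring with at most $q^r$ elements, so its order, if it is invertible, is at most
$q^r$.

\section{Operators $\TN$ and the symplectic form}

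\subsection{An upper bound}

For integers $n\ge1$ and $s$ put
\begin{align*}
D_\vu(s,n)&=\E_t\TN(\vu A^{s+nt}),\\
S_\vu(s,n)&=\sup_\theta\left|\E_t\,\e_N(F_\vu(s+nt))\,\e(\theta t)\right|.
\end{align*}
The first mean is defined because $\TN(\vv)$ depends only on $\vv$ modulo $2N$.
By~\eqref{eq:Egorov}, the operator norm $\|D_\vu(s,n)\|$ is independent of $s$,
and
\begin{equation}\label{eq:M<D}
\cM_N(\vu)\le\|D_\vu(0,n)\|.
\end{equation}

The idea that a lack of commutativity along an orbit makes invariant states
small appears, in a qualitative form, in the work of Narnhofer and
Thirring~\cite{NT}. We need the following quantitative statement.

\begin{lem}\label{lem:comm}
Let $D=D_\vu(s,n)$ and $D'=D_\vu(s',n)$. Then $\|D^*D'\|$ and $\|D(D')^*\|$ are
at most $S_\vu(s'-s,n)$. In particular,
\[
\cM_N(\vu)^2\le S_\vu(0,n).
\]
\end{lem}

\begin{proof}
Put $X_t=\TN(\vu A^{s+nt})$, $Y_t=\TN(\vu A^{s'+nt})$ and
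$K(t)=\e_N(-F_\vu(s'-s+nt))$. By~\eqref{eq:law},
\[
X_t^*Y_{t'}=K(t'-t)Y_{t'}X_t^*,\qquad X_tY_{t'}^*=K(t'-t)Y_{t'}^*X_t.
\]
Hence, for unit vectors $\varphi,\varphi'\in\HN$,
\[
\langle D^*D'\varphi,\varphi'\rangle
=\E_{t,t'}K(t'-t)\langle X_t^*\varphi,Y_{t'}^*\varphi'\rangle.
\]
The periodic $\HN$-valued functions $X_t^*\varphi$ and $Y_t^*\varphi'$ have
mean square one. By the Parseval identity, convolution with $K$ acts on such
functions with norm at most the largest modulus of a Fourier coefficient of
$K$, which is $S_\vu(s'-s,n)$. The other product is treated in the same way.
The last claim follows from~\eqref{eq:M<D} on taking $s=s'=0$.
\end{proof}

\subsection{A lower bound}

\begin{lem}\label{lem:lower}
If $n\ge1$ satisfies~\eqref{eq:linear}, then $\cM_N(2\vu)\ge1/(2n)$.
\end{lem}

\begin{proof}
Let $\vv,\vv'\in2\Z^{2d}$. We see from~\eqref{eq:TN} that $\TN(\vv)=\TN(\vv')$
when $\vv\equiv\vv'\pmod N$, and that
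\begin{equation}\label{eq:trace}
\tr\left(\TN(\vv)^*\TN(\vv')\right)=
\begin{cases}N^d,&\text{if }\vv\equiv\vv'\pmod N,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Let $W\subseteq\Z^{2d}$ be generated by the vectors $\vu A^{nt}-\vu$, $t\in\Z$.
The form $\omega$ vanishes on $W$ modulo $N$, since by~\eqref{eq:linear}
\[
\omega(\vu A^{ns}-\vu,\vu A^{nt}-\vu)\equiv((t-s)+s-t)F_\vu(n)=0\pmod N.
\]
Therefore
\[
Z(\vw)=\TN(2\vu)^*\TN(2\vu+2\vw)=\e_N(-2\omega(\vu,\vw))\TN(2\vw)
\]
is a unitary representation of the finite group $W/(W\cap N\Z^{2d})$. Its mean
$\varPi$ is an orthogonal projection. By~\eqref{eq:trace} we have
$\tr\varPi=N^d\alpha$, where $\alpha>0$ is the proportion of $\vw$ with
$2\vw\equiv\mathbf 0\pmod N$.

Let $D=D_{2\vu}(0,1)$. Again by~\eqref{eq:trace}, the trace of
$\varPi\,\TN(2\vu)^*D$ is $N^d$ times the proportion of pairs $(\vw,t)$ with
$2\vu+2\vw\equiv2\vu A^t\pmod N$. If $n\mid t$, then $\vu A^t-\vu\in W$, so the
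proportion of such $\vw$ is $\alpha$. Thus
\[
\|D\|\tr\varPi\ge\tr\left(\varPi\,\TN(2\vu)^*D\right)\ge n^{-1}\tr\varPi.
\]
By~\eqref{eq:Egorov}, $D$ is the orthogonal sum of the compressions of
$\TN(2\vu)$ to the eigenspaces of $U_N(A)$. The norm of an operator is at most
twice its numerical radius, so $\|D\|\le2\cM_N(2\vu)$.
\end{proof}

\section{Exponential sums over finite rings}\label{sec:rings}

\subsection{Preliminaries}

For a periodic function $\phi$ on $\Z$ let
$\partial_h\phi(t)=\phi(t+h)\overline{\phi(t)}$. For any integer $m$ we have
\[
|\E_t\phi(t)|^2\le\E_t|\E_y\phi(t+my)|^2=\E_y\E_t\,\partial_{my}\phi(t).
\]
Iterating, we obtain, for any integers $m_1,\ldots,m_s$,
\begin{equation}\label{eq:diff}
|\E_t\phi(t)|^{2^s}\le\E_{y_1,\ldots,y_s}
\left|\E_t\,\partial_{m_1y_1}\cdots\partial_{m_sy_s}\phi(t)\right|.
\end{equation}

A \emph{polynomial phase} is a function $\e(Q(t))$ with $Q\in\Q[t]$. If its
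degree is less than $s$, then any $s$ differencings turn it into $1$. Let
$\chi$ be an additive character of a finite commutative ring, $g$ a unit, and
$y(g-1)^s=0$. Then $\chi(yg^t)$ is a polynomial phase of degree less than $s$,
by the binomial theorem.

We use four standard results.

\begin{itemize}
\item \emph{The Hua bound}~\cite[Theorem~7.1]{Vau}. If $\deg Q\le C$ and $q$ is
the least common denominator of the non-constant coefficients of $Q$, then
$\E_t\,\e(Q(t))\ll_Cq^{-1/(2C)}$.

\item \emph{The Finner inequality}~\cite{Fin}. Let $G_i$ be finitely many
non-negative functions of independent random variables, each variable entering
at most $L$ of the functions. Then $\E\prod_iG_i\le\prod_i(\E G_i^L)^{1/L}$.

\item \emph{The Ruzsa covering lemma}~\cite[Lemma~2.14]{TV}. If $X,Y$ are
finite non-empty sets in an abelian group and $|X+Y|\le K|Y|$, then at most $K$
translates of $Y-Y$ cover $X$.

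\item \emph{The weighted Balog--Szemer\'edi--Gowers lemma}, see the chapter on
the Bourgain--Gamburd method in~\cite{TaoBook}. Let $K\ge2$ and let $\mu$ be a
symmetric probability measure on a finite abelian group with
$\|\mu*\mu\|_2\ge\|\mu\|_2/K$, where $\|\mu\|_2^2=\sum_x\mu(x)^2$. Then there
are a symmetric set $\Lambda\ni0$ and an element $x$ such that $K^{O(1)}$
translates of $\Lambda$ cover $\Lambda+\Lambda$, and
\begin{equation}\label{eq:BSG}
|\Lambda|\le K^{O(1)}\|\mu\|_2^{-2},\qquad\mu(x+\Lambda)\ge K^{-O(1)}.
\end{equation}
\end{itemize}

In the rest of this section $R$ is a finite commutative ring, and the implied
constants depend only on the positive integer $C$.

\subsection{Sums over multiplicative subgroups}

Lemma~\ref{lem:ring} below is a variant of the theorem of
Bourgain~\cite{BouRing}. We include a proof of the form which we need. It
follows the usual lines~\cite{BGK,TaoRing}, beginning with an argument with
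quotient sets.

\begin{lem}\label{lem:growth}
Let $P$ be large in terms of $C$ and let $|R|\le P^C$. Suppose that
$B\subseteq R$ generates $R$ as a ring and meets at least $P^{1/2}$ cosets of
every maximal ideal. Put
\[
B_0=B\cup\{0,1\},\qquad B_{j+1}=B_jB_j-B_jB_j.
\]
Then $|R|\le2P^{1/10}|B_j|$ for some $j\ll1$.
\end{lem}

\begin{proof}
Note that $R$ has at most $2C$ maximal ideals. Put $J=P^{1/10}$. The sets $B_j$
increase, so $|B_{j+3}|\le J|B_j|$ for some $j\ll1$. Let $Z=B_j$. For a maximal
ideal $\fm$ we have
\begin{equation}\label{eq:nonunits}
P^{1/2}|(Z-Z)\cap\fm|\le|Z-Z-B|\le J|Z|.
\end{equation}
Let $\cQ$ be the set of fractions $a/b$ with $a,b\in B_{j+1}$ and $b$ a unit.
Let $y$ be a difference or a product of two elements of $\cQ$. Then $y=a/b$
with $a,b\in B_{j+2}$, and so $|Z-yZ|=|bZ-aZ|\le J|Z|$. By the Cauchy
inequality, the equation
\[
z_1-z_2=y(z_3-z_4),\qquad z_1,\ldots,z_4\in Z,
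\]
has at least $|Z|^3/J$ solutions. By~\eqref{eq:nonunits}, the difference
$z_3-z_4$ is a non-unit in at most $2CJP^{-1/2}|Z|^3$ of them, so it is a unit
in at least $|Z|^3/(2J)$ of them.

In particular $y\in\cQ$. Thus $\cQ$ is a subring containing $B$, that is,
$\cQ=R$. The count now applies to every $y\in R$, and a solution in which
$z_3-z_4$ is a unit determines $y$. Hence $|R||Z|^3/(2J)\le|Z|^4$.
\end{proof}

\begin{lem}\label{lem:ring}
Let $|R|\le P^C$ and let $H$ be a subgroup of $R^*$. Suppose that every
subgroup of $H$ of index at most $P$ generates $R$ as a ring, and that the
image of $H$ in every residue field of $R$ has at least $P$ elements. Then, for
some $\delta=\delta(C)>0$ and every non-trivial additive character $\chi$ of
$R$,
\[
\E_{h\in H}\chi(h)\ll P^{-\delta}.
\]
\end{lem}

\begin{proof}
We may assume that $P$ is large. Call a probability measure on $R$
\emph{admissible} if it is symmetric, invariant under multiplication by $H$,
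and gives mass at most $1/P$ to each coset of each maximal ideal. We claim
that, for some $\beta=\beta(C)>0$ and all admissible $\mu$,
\begin{equation}\label{eq:flat}
\|\mu\|_2^2\ge P^{1/2}/|R|\quad\Longrightarrow\quad
\|\mu*\mu\|_2\le P^{-\beta}\|\mu\|_2.
\end{equation}

Suppose that this fails for $\mu$. Put $K=P^\beta$, and take $\Lambda$ and
$X=x+\Lambda$ as in~\eqref{eq:BSG}. By invariance and the Cauchy inequality,
\[
\E_{h\in H}\,\mu(X\cap hX)=\E_{h,h'\in H}\,\mu(hX\cap h'X)\ge\mu(X)^2.
\]
So the set $B$ of $h\in H$ with $\mu(X\cap hX)\ge\mu(X)^2/2$ has at least
$K^{-O(1)}|H|$ elements. For small $\beta$ it satisfies the assumptions of
Lemma~\ref{lem:growth}. Let $B_j$ be the set given by that lemma.

For $y\in R$, let $\kappa(y)$ be the least number of translates of $\Lambda$
which cover $y\Lambda$. If $h\in B$ and $Y=X\cap hX$, then
\[
|Y|\ge\mu(Y)^2\|\mu\|_2^{-2}\ge K^{-O(1)}|\Lambda|,\qquad
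|h\Lambda+Y|\le|\Lambda+\Lambda|,
\]
and $Y-Y\subseteq\Lambda+\Lambda$. The covering lemma gives
$\kappa(h)\le K^{O(1)}$. Since
\[
\kappa(yy')\le\kappa(y)\kappa(y'),\qquad
\kappa(y-y')\le K^{O(1)}\kappa(y)\kappa(y'),
\]
we have $\kappa(y)\le K^{O(1)}$ for all $y\in B_j$. For such $y$, take the
differences of those elements of $\Lambda$ which $y$ maps into the most popular
translate. This gives at least $K^{-O(1)}|\Lambda|$ elements $b$ with
$b,yb\in\Lambda+\Lambda$.

The set $\Lambda$ meets at least $P\mu(X)$ cosets of each maximal ideal $\fm$,
so
\[
|(\Lambda+\Lambda)\cap\fm|\le\frac{|\Lambda+\Lambda+\Lambda|}{P\mu(X)}
\le\frac{K^{O(1)}|\Lambda|}{P}.
\]
Hence, for small $\beta$, at least half of these $b$ are units, and for them
the pair $(b,yb)$ determines $y$. Thus
$|B_j||\Lambda|\le K^{O(1)}|\Lambda+\Lambda|^2$, and
\[
|R|\le2P^{1/10}|B_j|\le K^{O(1)}P^{1/10}|\Lambda|\le K^{O(1)}P^{-2/5}|R|.
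\]
This is impossible for small $\beta$, which proves~\eqref{eq:flat}.

The distribution of $h-h'$, for independent uniform $h,h'\in H$, is admissible,
and so are its convolution powers. By~\eqref{eq:flat}, for some $k\ll1$ its
$k$th convolution power $\mu$ satisfies $|R|\|\mu\|_2^2<P^{1/2}$. If
$\chi(h\,\cdot)=\chi$, then $\chi$ is trivial on the ideal $(h-1)R$, so $h-1$
lies in a fixed maximal ideal, namely any one containing the largest ideal on
which $\chi$ is trivial. Hence there are at least $P$ distinct characters
$\chi(h\,\cdot)$, $h\in H$. They all have the same mean over $H$, and the
Parseval identity gives $P\,|\E_{h\in H}\chi(h)|^{4k}\le P^{1/2}$.
\end{proof}

\subsection{Powers in an additive subgroup}

\begin{lem}\label{lem:zeros}
Let $\Omega(|R|)\le C$, and let $g\in R^*$ be such that $g^j$ generates the
ring $R$ whenever $1\le j<P$. For any additive subgroup $W\ne R$, the
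proportion $\alpha$ of integers $x$ with $g^x\in W$ satisfies
$\alpha^{2^C}\le C/P$.
\end{lem}

\begin{proof}
Given integers $h_1,\ldots,h_C$, let $W_0$ be the additive group generated by
$1$, and let $W_i=W_{i-1}+g^{h_i}W_{i-1}$. Applying~\eqref{eq:diff} to the
indicator function of $\{x:g^x\in W\}$, we see that $g^xW_C\subseteq W$ for a
proportion at least $\alpha^{2^C}$ of the tuples $(x,h_1,\ldots,h_C)$.

For such a tuple $W_C\ne R$. As $\Omega(|R|)\le C$, the chain
$W_0\subseteq\cdots\subseteq W_C$ is not strictly increasing, and so
$g^{h_i}W_{i-1}=W_{i-1}\ne R$ for some $i$. Now fix $h_1,\ldots,h_{i-1}$ with
$W_{i-1}\ne R$. The integers $h$ with $g^hW_{i-1}=W_{i-1}$ form a group $j\Z$,
$j\ge1$, and $W_{i-1}$ contains the ring generated by $g^j$. Hence $j\ge P$,
and each $i$ accounts for a proportion at most $1/P$.
\end{proof}

\section{Exponential sums modulo arbitrary integers}\label{sec:arbitrary}

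In this section $A$ need not be symplectic, and all constants depend only on
$r$ and $\eps$. We prove the following dichotomy.

\begin{prop}\label{prop:sum}
For $r\ge1$ and $\eps>0$ there is $\delta>0$ with the following property. Let
$A\in\GL(r,\Z/N\Z)$ and let $\chi$ be an additive character of the ring of
$r\times r$ matrices modulo $N$. Then there is a positive integer $n\le N^\eps$
such that either $\chi(A^{nt})=\chi(I)\e(\theta t)$ for some $\theta$ and all
$t\in\Z$, or
\[
\sup_\theta\left|\E_t\,\chi(A^{nt})\e(\theta t)\right|\ll N^{-\delta}.
\]
\end{prop}

The sum does not factor over the primes dividing $N$, because the periods
modulo different primes may have large common divisors. We use differencing to
split it into sums which involve boundedly many primes each.

\subsection{Passing to a power of the matrix}

Fix an integer $L\ge2$ with $(4r+2)/L\le\eps$, put $C=rL$, and write
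$N=\prod_pp^{k_p}$. We choose three positive integers.

First, let $n_1$ be the order of $A$ modulo
$\prod_{k_p>L}p^{\lceil k_p/L\rceil}$. This modulus is at most $N^{2/L}$, so
$n_1\le N^{2r/L}$.

Next, let $n_2$ be the least common multiple of the prime powers which divide
$\ord(A,p^{k_p})$ for more than $L$ primes $p\mid N$. Then $n_2^L$ divides the
product of these orders, so $n_2\le N^{r/L}$.

Finally, write $\cR(X)$ for the ring generated by a matrix $X$ modulo $N$, and
let $n_3$ be a value of $j\ge1$ which minimises $j^L|\cR(A^{n_1n_2j})|$.
Comparison with $j=1$ gives $n_3\le N^{r/L}$.

The matrix $B=A^{n_1n_2n_3}$ has the following properties:
\begin{itemize}
\item[(B1)] if $k_p>L$, then $(B-I)^L\equiv0\pmod{p^{k_p}}$;
\item[(B2)] each prime $\ell$ divides $\ord(B,p^{k_p})$ for at most $L$ primes
$p\mid N$;
\item[(B3)] if $1\le j<p^{1/L}$, then $B$ and $B^j$ generate the same ring
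modulo $p^{k_p}$.
\end{itemize}
The first two follow from the choice of $n_1$ and $n_2$. For the third, the
choice of $n_3$ shows that $\cR(B^j)$ has index at most $j^L<p$ in $\cR(B)$, so
the $p$-components of these rings coincide.

For $p\mid N$ with $k_p\le L$, let $R_p$ be the quotient of the $p$-component
of $\cR(B)$ by the largest ideal on which $\chi$ is trivial. Let $\cP$ be the
set of these primes with $R_p\ne0$. For $p\in\cP$, let $g_p\in R_p$ be the
image of $B$, let $\tau_p$ be its order, and let $\chi_p$ be the character of
$R_p$ induced by $\chi$. Then $|R_p|$ divides $p^C$, the ring $R_p$ has at most
$r$ maximal ideals, and
\begin{equation}\label{eq:faithful}
\chi_p(y\,\cdot)\text{ is non-trivial for every }y\in R_p\setminus\{0\}.
\end{equation}
By the Chinese Remainder Theorem and (B1),
\begin{equation}\label{eq:factor}
\chi(B^t)=\e(Q_0(t))\prod_{p\in\cP}\chi_p(g_p^t),\qquad
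Q_0\in\Q[t],\quad\deg Q_0<L.
\end{equation}

Let $\sigma$ be the least common multiple of the orders of the elements $g_p$
in all residue fields of the rings $R_p$, $p\in\cP$.

Suppose that $\sigma\le N^{1/L}$. Each $g_p^\sigma-1$ is nilpotent, so its
$C$th power vanishes, and $\chi(B^{\sigma t})=\e(Q(t))$ with $Q\in\Q[t]$ of
degree less than $C$. Let $q$ be the least common denominator of the
coefficients of $t^2,t^3,\ldots$ in $Q$. If $q\le N^{1/L}$, then the first
alternative of Proposition~\ref{prop:sum} holds with $n=n_1n_2n_3\sigma q$.
Otherwise, by the Hua bound, the second holds with $n=n_1n_2n_3\sigma$.

From now on we assume that $\sigma>N^{1/L}$, and we prove the second
alternative with $n=n_1n_2n_3$.

\subsection{Clusters of primes}

For $V\subseteq\cP$, let $\tau(V)$ be the least common multiple of the $\tau_p$
with $p\in V$, and let $\tau(\emptyset)=1$. The proof of the next lemma is a
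weighted version of the sunflower argument from extremal set theory.

\begin{lem}\label{lem:cluster}
There are a constant $\gamma>0$, a partition $\cP=V_0\cup V_1\cup V_2$, a set
$\cP^*\subseteq V_0$ with $\prod_{p\in\cP^*}p\ge N^\gamma$, and, for each
$p\in\cP^*$, a maximal ideal $\fm_p$ of $R_p$ and a set $\cC_p\subseteq V_0$
containing $p$, such that:
\begin{itemize}
\item[(a)] the sets $\cC_p$ are pairwise disjoint, and $\cC_p$ consists of at
most $L$ primes, none exceeding $p^C$;
\item[(b)] if $m$ is any of $\tau(V_1)$, $\tau(V_2)$,
$\tau(V_0\setminus\cC_p)$, then $g_p^m$ has order at least $p^\gamma$ modulo
$\fm_p$.
\end{itemize}
\end{lem}

\begin{proof}
Give each prime power $a=\ell^i>1$ dividing $\sigma$ the weight
$w(a)=\log\ell$. The total weight is $\log\sigma>L^{-1}\log N$. Let
\[
\cE(a)=\{q\in\cP:a\mid\tau_q\},
\]
so that $|\cE(a)|\le L$ by (B2). Assign $a$ to one pair $(p,\fm)$ such that $a$
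divides the order of $g_p$ modulo the maximal ideal $\fm$, with $p$ as large as
possible. Then
\begin{equation}\label{eq:q<p}
q\le p^C\qquad\text{for all }q\in\cE(a).
\end{equation}
Indeed, if $q=\ell$, then $q\le\tau_p\le p^C$. The units of $R_q$ which are
trivial in all residue fields form a $q$-group. So if $q\ne\ell$, then $a$
divides the order of $g_q$ in some residue field, and $q\le p$.

For each $p$, let $\fm_p$ be the ideal which receives the largest weight, and
let $\cS_p$ be the set of prime powers assigned to $(p,\fm_p)$. These sets are
disjoint, $w(\cS_p)\le C\log p$, and $\sum_pw(\cS_p)\ge C^{-1}\log N$. We keep
only the primes $p$ with $w(\cS_p)\ge(2C)^{-1}\log p$. They carry a weight of
at least $(2C)^{-1}\log N$, and so satisfy $\sum\log p\gg\log N$.

\smallskip
\emph{Construction of the sets $\cC_p$.}
Put $\beta=9^{-L}/(16L)$. Start with $\cC_p=\{p\}$. As long as there is a prime
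$q\notin\cC_p$ with
\begin{equation}\label{eq:heavy}
w(\{a\in\cS_p:q\in\cE(a)\})>\beta\,w(\cS_p),
\end{equation}
add $q$ to $\cC_p$ and replace $\cS_p$ by the set on the left. At every stage
$\cC_p\subseteq\cE(a)$ for all $a\in\cS_p$. So the process stops with
$|\cC_p|\le L$ and $w(\cS_p)\gg\log p$.

If $q\in\cC_p$, then $\cS_p$ consists of divisors of $\tau_q$, and
$w(\cS_p)\gg\log q$ by~\eqref{eq:q<p}. Since $\log\tau_q\le C\log q$ and the
$\cS_p$ are disjoint, each $q$ lies in $O(1)$ sets $\cC_p$. Now repeatedly
select the largest remaining $p$ and discard the $O(1)$ other primes whose sets
meet $\cC_p$. The selected sets are pairwise disjoint, and still
$\sum\log p\gg\log N$.

\smallskip
\emph{Construction of the partition.}
Put each prime of $\cP$ into $V_0$, $V_1$ or $V_2$, uniformly and
independently. Fix a selected $p$ and condition on the event
$\cC_p\subseteq V_0$, which has probability at least $3^{-L}$. For $i=1,2$ let
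\[
Y_i=w(\{a\in\cS_p:\cE(a)\setminus\cC_p\subseteq V_i\}).
\]
The expectation of $Y_i$ is at least $3^{-L}w(\cS_p)$. The events corresponding
to $a$ and $a'$ are independent unless $\cE(a)$ and $\cE(a')$ share a prime
outside $\cC_p$. As~\eqref{eq:heavy} fails for all such primes, the variance of
$Y_i$ is at most $L\beta\,w(\cS_p)^2$. By the Chebyshev inequality,
$Y_i<3^{-L}w(\cS_p)/2$ with probability at most $1/4$.

Let $\cP^*$ be the set of selected $p$ with $\cC_p\subseteq V_0$ and
$Y_1,Y_2\ge3^{-L}w(\cS_p)/2$. Each selected $p$ lies in $\cP^*$ with
probability at least $3^{-L}/2$. Hence, for some partition,
$\sum_{p\in\cP^*}\log p\gg\log N$.

The prime powers counted by $Y_1$ divide neither $\tau(V_2)$ nor
$\tau(V_0\setminus\cC_p)$, and those counted by $Y_2$ do not divide
$\tau(V_1)$. The logarithm of the order of $g_p^m$ modulo $\fm_p$ is the total
weight of the prime powers which divide the order of $g_p$ modulo $\fm_p$ but
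do not divide $m$. This gives~(b).
\end{proof}

\subsection{Separating the clusters}

We apply~\eqref{eq:diff} to $\chi(B^t)\e(\theta t)$ with the $L$ shifts
\[
h_1=\tau(V_1)y_1,\qquad h_i=\tau(V_2)y_i,\quad i=2,\ldots,L.
\]
This removes $\e(\theta t)$ and, in~\eqref{eq:factor}, the polynomial phase and
all factors from $V_1\cup V_2$. What remains is
\[
\prod_{q\in V_0}\chi_q(z_qg_q^t),\qquad z_q=\prod_{i=1}^L(g_q^{h_i}-1).
\]
For $p\in\cP^*$ put $m_p=\tau(V_0\setminus\cC_p)$. We substitute
$t=x+\sum_{p\in\cP^*}m_pt_p$ and average over $x$ and all $t_p$. The variable
$t_p$ affects only the factors with $q\in\cC_p$. Hence
\[
\left|\E_t\,\chi(B^t)\e(\theta t)\right|^{2^L}
\le\E_{x,y_1,\ldots,y_L}\prod_{p\in\cP^*}G_p,
\]
where
\[
G_p=\Bigl|\E_t\prod_{q\in\cC_p}\chi_q\left(z_qg_q^{x+m_pt}\right)\Bigr|\le1.
\]
By the Chinese Remainder Theorem, a uniform vector $(x,y_1,\ldots,y_L)$ modulo
$\tau(\cP)$ has independent components indexed by the primes $\ell$. The
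function $G_p$ depends only on those with $\ell\mid\tau(\cC_p)$. By (B2) and
Lemma~\ref{lem:cluster}(a), each component enters at most $L$ functions. The
Finner inequality now gives
\begin{equation}\label{eq:product}
\left|\E_t\,\chi(B^t)\e(\theta t)\right|^{2^L}
\le\prod_{p\in\cP^*}(\E G_p)^{1/L}.
\end{equation}

\subsection{Bounding the contribution of one cluster}

\begin{lem}\label{lem:one}
There is a constant $\delta_0>0$ with $\E G_p\ll p^{-\delta_0}$ for all
$p\in\cP^*$.
\end{lem}

\begin{proof}
Let $R=\prod_{q\in\cC_p}R_q$, $g=(g_q)$, $z=(z_q)$ and
$\widetilde\chi=\prod_{q\in\cC_p}\chi_q$. Let $\fm$ be the preimage of $\fm_p$
in $R$. With $C_1=LC$ we have $\Omega(|R|)\le C_1$ and $|R|\le p^{CC_1}$. Put
$P=p^{\gamma/(3C_1)}$.

Start with $b=g^{m_p}$. Replace $b$ by $b^i$, for some $1\le i\le P$, whenever
this makes the ring generated by $b$ smaller, or makes $b$ equal to $1$ in a
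further residue field of $R$. This can happen at most $2C_1$ times. We arrive
at $b=g^{m_pj}$ with $j\le P^{2C_1}<p^\gamma$ such that:
\begin{itemize}
\item all $b^i$ with $1\le i\le P$ generate the same subring $R'$;
\item in each residue field of $R$, the order of $b$ is $1$ or exceeds $P$.
\end{itemize}
By Lemma~\ref{lem:cluster}(b), we also have $b\not\equiv1\pmod\fm$.

Write $R'$ as a product of local rings. Let $R''$ be the product of the factors
in whose residue field $b\ne1$, and let $\iota$ be its identity element. Then
\[
\iota\notin\fm,\qquad(1-\iota)(b-1)^{C_1}=0.
\]
Every residue field of $R'$ embeds in one of $R$, because $R$ is integral over
$R'$. So Lemma~\ref{lem:ring} applies to $R''$ and the group generated by
$\iota b$.

We claim that, for a constant $\delta_1>0$ and all $y\in R$,
\begin{equation}\label{eq:claim}
\widetilde\chi(y\iota)\ne1\quad\Longrightarrow\quad
\E_t\,\widetilde\chi(yb^t)\ll p^{-\delta_1}.
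\end{equation}
Indeed, $\widetilde\chi(y(1-\iota)b^t)$ is a polynomial phase of degree less
than $C_1$. So by~\eqref{eq:diff},
\[
|\E_t\,\widetilde\chi(yb^t)|^{2^{C_1}}
\le\E_{s_1,\ldots,s_{C_1}}|\E_t\,\widetilde\chi(y\xi b^t)|,\qquad
\xi=\iota\prod_{i=1}^{C_1}(b^{s_i}-1).
\]
Outside a proportion $O(1/P)$ of the shifts, $\xi$ is a unit of $R''$. Then
$\widetilde\chi(y\xi\,\cdot)$ is a non-trivial character of $R''$, and
Lemma~\ref{lem:ring} gives~\eqref{eq:claim}.

Splitting the variable $t$ in $G_p$ into classes modulo $j$, we obtain
\[
\E_xG_p\le\E_x|\E_t\,\widetilde\chi(zg^xb^t)|\le\alpha(z)+O(p^{-\delta_1}),
\]
where $\alpha(z)$ is the proportion of $x$ with $\widetilde\chi(z\iota g^x)=1$.
By Lemma~\ref{lem:cluster}(b), we have $z\notin\fm$ outside a proportion
$Lp^{-\gamma}$ of the tuples $(y_1,\ldots,y_L)$. In this case the component
$y\in R_p$ of $z\iota$ is non-zero. The values of $\chi_q$ are roots of unity
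of $q$-power order, so $\widetilde\chi(z\iota g^x)=1$ implies
$\chi_p(yg_p^x)=1$. By~\eqref{eq:faithful}, this confines $g_p^x$ to a proper
additive subgroup of $R_p$. Now (B3) and Lemma~\ref{lem:zeros} give
$\alpha(z)^{2^C}\le Cp^{-1/L}$, and the result follows.
\end{proof}

Thus $\E G_p\le p^{-\delta_0/2}$ for all $p\in\cP^*$ larger than some constant.
The other primes have a bounded product, and $\E G_p\le1$ for them. Since
$\prod_{p\in\cP^*}p\ge N^\gamma$, Proposition~\ref{prop:sum} follows
from~\eqref{eq:product}.

\section{Proofs of Theorem~\ref{thm:main} and its corollaries}

\subsection{Proof of Theorem~\ref{thm:main}}

Part~(i) is Lemma~\ref{lem:lower}. For part~(ii), apply
Proposition~\ref{prop:sum} with $r=2d$ and $\chi(X)=\e_N(\omega(\vu,\vu X))$.
Its first alternative gives~\eqref{eq:linear} with $n\le N^\eps$, contrary to
the assumption. Hence $S_\vu(0,n)\ll N^{-\delta}$ for some $n$, and
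Lemma~\ref{lem:comm} gives $\cM_N(\vu)\ll N^{-\delta/2}$.

If $\rho_A(N)>N^\eps$, then part~(ii) applies whenever $0<\|\vu\|\le N^\eps$.
The Fourier coefficients of $f$ decay faster than any power, so
\[
\Delta_A(f,N)\le\sum_{\vu\ne\mathbf 0}|\widehat f(\vu)|\cM_N(\vu)
\ll_fN^{-\delta/2}.
\]
Thus~\eqref{eq:criterion} is sufficient.

Conversely, let $\cN$ admit a power saving with exponent $\delta$. The
continuous linear functionals
\[
f\mapsto N^\delta\left(\langle\OPN(f)\psi,\psi\rangle-\widehat f(\mathbf 0)\right),
\qquad N\in\cN,\quad\psi\in\varPsi_N(A),
\]
are pointwise bounded on the Fr\'echet space $C^\infty(\TT^{2d})$. By the
uniform boundedness principle, they are all bounded by one multiple of the
$C^j$-norm, for some $j$. Testing them on the real and imaginary parts of
$\e(2\vu\cdot\vx)$, we get $\cM_N(2\vu)\ll_{\cN}\|\vu\|^jN^{-\delta}$ for
$\vu\ne\mathbf 0$. By part~(i), this gives $\rho_A(N)^{j+1}\gg_{\cN}N^\delta$,
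and~\eqref{eq:criterion} follows. \qed

\subsection{Hankel determinants}

Let $A$ be non-degenerate, with eigenvalues $\lambda_1,\ldots,\lambda_{2d}$,
and let $\disc A$ be the discriminant of its characteristic polynomial. For
$\vu\ne\mathbf 0$ write $F_\vu(t)=\sum_i\alpha_i\lambda_i^t$. We use the
Vandermonde identity
\begin{equation}\label{eq:Hankel}
\det\Bigl(\sum_{l=1}^{2d}\beta_lx_l^{i+j}\Bigr)_{0\le i,j<2d}
=\prod_l\beta_l\prod_{l<l'}(x_l-x_{l'})^2.
\end{equation}
Consider the integer
\[
\fh(\vu)=\det\left(F_\vu(i+j)\right)_{0\le i,j<2d}=\disc A\cdot\prod_i\alpha_i.
\]
We have $F_\vu(i+j)=\omega(\vu A^{-i},\vu A^j)$. By irreducibility, the vectors
$\vu A^{-i}$ and the vectors $\vu A^j$ form two bases of $\Q^{2d}$. Hence
\[
0<|\fh(\vu)|\ll\|\vu\|^{4d}.
\]
For $n\ge1$ we also define the non-zero integer
\[
\cD(n)=\prod_i(\lambda_i^n-1)^2\prod_{i<j}(\lambda_i^n-\lambda_j^n)^2,
\qquad\log|\cD(n)|\ll n.
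\]

\begin{lem}\label{lem:divides}
If $n$ satisfies~\eqref{eq:linear}, then $N^{2d}\mid\fh(\vu)\cD(n)$.
\end{lem}

\begin{proof}
The second difference $\sum_i\alpha_i(\lambda_i^n-1)^2\lambda_i^{nt}$ of the
sequence $F_\vu(nt)$ is divisible by $N$ for all $t$. By~\eqref{eq:Hankel}, its
Hankel determinant is $\fh(\vu)\cD(n)/\disc A$.
\end{proof}

\begin{lem}\label{lem:smoothpart}
Let $y=(\log N)^{1/(2d+1)}$. Uniformly in $n\ge1$, as $N\to\infty$,
\[
\prod_{p\le y}p^{\nu_p(\cD(n))}\le n^{2d(2d+1)}N^{o(1)}.
\]
\end{lem}

\begin{proof}
Up to an algebraic unit, $\cD(n)$ is a product of $2d(2d+1)$ factors
$\zeta^n-1$, where $\zeta$ is an eigenvalue or a ratio of two eigenvalues. Let
$t_p=\ord(A,p)$ for odd $p$, and $t_2=\ord(A,4)$. Then
$\nu_p(\zeta^{t_p}-1)>1/(p-1)$, and therefore
\[
\nu_p(\zeta^n-1)\le\nu_p(\zeta^{nt_p}-1)=\nu_p(\zeta^{t_p}-1)+\nu_p(n).
\]
So the product is at most $n^{2d(2d+1)}\prod_{p\le y}|\cD(t_p)|$. It remains to
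note that $\sum_{p\le y}t_p\ll\sum_{p\le y}p^{2d}=o(\log N)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:explicit}}

Let $\vu\ne\mathbf 0$ and $n=\pi_N(\vu)$. In case~(i), Lemmas~\ref{lem:divides}
and~\ref{lem:smoothpart} give
\[
M\le\|\vu\|^2n^{2d+1}N^{o(1)},
\]
so $\rho_A(N)\ge N^{\eps/(2d+3)+o(1)}$.

In case~(ii), we exclude the primes $p$ which divide $\cD(j)$ for some
$j\le p^{\eps/2}$. As $\cD(j)$ has $O(j)$ prime factors, there are $O(x^\eps)$
such primes up to $x$. For any other $p\mid N$, Lemma~\ref{lem:divides} shows
that $n>p^{\eps/2}$ or $p\mid\fh(\vu)$. Thus
$\rho_A(N)\gg p^{\min\{\eps/2,\,1/(4d)\}}$.

In both cases Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Corollary~\ref{cor:d=1}}

First let $d$ be arbitrary and $n=\ord(A,N^\flat)$. Then
$(A^n-I)^3\equiv0\pmod N$, so $F_\vu(nt)\equiv c_1t+c_2\binom t2\pmod N$ for
some integers $c_1,c_2$ and all $t\in\Z$. Since $F_\vu(-n)=-F_\vu(n)$, we have
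$N\mid c_2$. Hence
\begin{equation}\label{eq:pi<ord}
\pi_N(\vu)\le\ord(A,N^\flat).
\end{equation}

Now let $d=1$, let $\lambda^{\pm1}$ be the eigenvalues of $A$, and put
$a_t=(\lambda^t-\lambda^{-t})/(\lambda-\lambda^{-1})\in\Z$. We have
\begin{gather*}
F_\vu(t)=a_tF_\vu(1),\qquad a_{3t}-3a_t=a_t^3\disc A,\\
A^{2t}-I=a_tA^t(A-A^{-1}).
\end{gather*}
Let $\vu\ne\mathbf 0$, $n=\pi_N(\vu)$ and $b=|F_\vu(1)\disc A|$, so that
$1\le b\ll\|\vu\|^2$. Taking $t=3$ in~\eqref{eq:linear} gives $N\mid ba_n^3$,
and so $N^\flat\mid ba_n$. Since $A^{2n}\equiv I\pmod{a_n}$, the powers of
$A^{2n}$ take at most $b^4$ values modulo $ba_n$. Hence
$\ord(A,N^\flat)\le2nb^4$. Together with~\eqref{eq:pi<ord}, this shows that
\[
\rho_A(N)\le\ord(A,N^\flat)\ll\rho_A(N)^9,
\]
and Theorem~\ref{thm:main} completes the proof. \qed

\begin{rem}\label{rem:cubes}
For $d=1$ and $N=|a_n|^3$ we have $\ord(A,N^\flat)\le2n$, so
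$\cM_N(2\vu)\gg1/\log N$ for every $\vu$. On the other hand, $A^{2n}=I+a_nX$,
where $\det X$ is non-zero and independent of $n$. Lifting the exponent at each
prime dividing $a_n$ gives $\ord(A,N)\gg a_n^2=N^{2/3}$.

In any dimension, if $N=m^k$ with $m$ fixed, then
$\ord(A,N^\flat)\ll_mN^{1/3}$, so $\cM_N(2\vu)\gg_mN^{-1/3}$
by~\eqref{eq:pi<ord}. For $d=1$, matrix elements of this size have been found
by Kelmer~\cite{Kel}.
\end{rem}

\section{Proof of Theorem~\ref{thm:smooth}}

Here we combine Lemma~\ref{lem:comm} with almost orthogonality at each $p$-adic
scale. This is in the spirit of the treatment of degenerate oscillatory
integral operators by Phong and Stein~\cite{PS}.

\subsection{Reduction to one prime}

Let $N$ be large and $\vu\ne\mathbf 0$. Put
\[
m=\max\{4,2d+1\},\qquad y=(\log N)^{1/(2d+1)}.
\]
Let $n$ be the order of $A$ modulo $\prod_{p\le y}p^2$, so that $n=N^{o(1)}$.
Put $b_p=\nu_p(\fh(\vu)\cD(n))$. By Lemma~\ref{lem:smoothpart},
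\begin{equation}\label{eq:bp}
\prod_{p\le y}p^{b_p}\le\|\vu\|^{4d}N^{o(1)}.
\end{equation}

For $p\mid2N$, choose an integer $\iota_p$ congruent to $1$ modulo the $p$-part
of $2N$ and to $0$ modulo the complementary divisor. By~\eqref{eq:law},
$\TN(\vv)=\prod_{p\mid2N}\TN(\iota_p\vv)$. The period of
$\TN(\iota_p\vu A^{nt})$ in $t$ is a power of $p$. So the mean of the product
is the product of the means, and~\eqref{eq:M<D} gives
\begin{equation}\label{eq:local}
\cM_N(\vu)\le\prod_{p\mid N}\|D_{\iota_p\vu}(0,n)\|.
\end{equation}

We now fix $p\mid N$ and write $k=\nu_p(N)$, $b=b_p$ and $\vv=\iota_p\vu$. Then
\[
\e_N(F_\vv(nt))=\e_{p^k}(a\varPhi(t)),\qquad\varPhi(t)=F_\vu(nt),
\]
with an integer $a$ prime to $p$.

\subsection{Bounding the exponential sums via the second derivative}

Since $A^n\equiv I\pmod{p^2}$, we have the $p$-adic expansion
\[
\varPhi(t)=\sum_{j\ge1}\frac{c_jt^j}{j!},\qquad
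c_j=\omega\left(\vu,\vu(\log A^n)^j\right)=\sum_i\alpha_ix_i^j,
\]
where $x_i=\log\lambda_i^n$ and $\nu_p(c_j)\ge2j$. Moreover,
$\nu_p(x_i)=\nu_p(\lambda_i^n-1)$ and
$\nu_p(x_i-x_j)=\nu_p(\lambda_i^n-\lambda_j^n)$. By~\eqref{eq:Hankel}, the
determinant of $(c_{i+j+2})_{0\le i,j<2d}$ has $p$-adic order at most $b$.
Hence so does one of the entries $c_2,\ldots,c_{2d+1}$ of its first row. Thus,
for integers $i\ge0$,
\[
w(i)=\min_{j\ge2}\left(\nu_p\left(c_j/(j-2)!\right)+ij\right)\le b+mi.
\]
Call $i$ \emph{good} if this minimum is attained at only one $j$. Every
minimiser for $i+1$ is at most every minimiser for $i$. The minimisers for
$i=0$ are at most $b$, because $\nu_p(c_j/(j-2)!)\ge j$. So all but at most $b$
values of $i$ are good.

\begin{lem}\label{lem:second}
If $i$ is good and $\nu_p(s)=i$, then
\[
S_\vv(ns,np^{i+1})^2\le p^{w(i)+4-k}.
\]
\end{lem}

\begin{proof}
Splitting the progression into $p$ parts, we see that it is enough to prove the
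same bound for $S_\vv(ns,np^{i+2})^2$, for all such $s$. Write $w=w(i)$ and
$s=p^is_0$. We have $p^{2i}\varPhi''(p^iX)=p^w\varTheta(X)$, where the series
$\varTheta$ has coefficients in $\Z_p$ tending to zero and reduces to a
non-zero monomial modulo $p$. So the function
$\varphi(t)=\varPhi(s+p^{i+2}t)$ satisfies
\[
\varphi''(t)=p^{w+4}\varTheta(s_0+p^2t)
=p^{w+4}\Bigl(\xi+\sum_{l\ge1}\beta_lp^{2l}t^l\Bigr),
\]
with $\xi\in\Z_p^*$ and $\beta_l\in\Z_p$. For every $p$ and $l\ge1$ we have
$\nu_p((l+1)(l+2))<2l$. Hence, up to a linear polynomial, $\varphi(t)$ equals
$p^{w+4}(\xi t^2/2+pG(t))$, where $G$ has coefficients in $\Z_p$ tending to
zero. For an integer $h\ne0$ it follows that, up to a term independent of $t$,
the difference $\varphi(t+h)-\varphi(t)$ equals
\[
p^{w+4}h\left(\xi t+p\,\frac{G(t+h)-G(t)}{h}\right).
\]
The expression in brackets is an isometry of $\Z_p$, so it permutes the
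residues modulo $p^k$. Therefore the mean over $t$ of
$\e_{p^k}(a(\varphi(t+h)-\varphi(t)))$ vanishes unless $p^k\mid p^{w+4}h$. The
proportion of such $h$ is at most $p^{w+4-k}$, and one application
of~\eqref{eq:diff} finishes the proof.
\end{proof}

\subsection{Concluding the proof}

The Cotlar--Stein lemma~\cite[Theorem~C.5]{Zw} states that finitely many
operators $X_l$ satisfy
\[
\Bigl\|\sum_lX_l\Bigr\|\le\max_l\sum_{l'}
\max\left\{\|X_l^*X_{l'}\|,\|X_lX_{l'}^*\|\right\}^{1/2}.
\]
Put $z_i=p^{-i}\|D_\vv(0,np^i)\|$ and
\[
X_l=p^{-i-1}D_\vv(nlp^i,np^{i+1}),\qquad l=0,\ldots,p-1.
\]
Each $X_l$ has norm $z_{i+1}$, and their sum has norm $z_i$. So we always have
$z_i\le pz_{i+1}$. If $i$ is good, we bound the terms with $l\ne l'$ by
Lemmas~\ref{lem:comm} and~\ref{lem:second}, and obtain
\[
z_i\le z_{i+1}+p^{-i+(w(i)+4-k)/4}\le z_{i+1}+p^{1+(b+(m-4)i-k)/4}.
\]
For $i<k/m$ the last term is at most $p^{1+b-k/m}$. For $i=\lceil k/m\rceil$ we
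trivially have $z_i\le p^{-k/m}$. Since at most $b$ steps are not good,
\[
\|D_\vv(0,n)\|=z_0\le p^b\left(1+kp^{1+b}\right)p^{-k/m}
\le2kp^{2b+1}p^{-k/m}.
\]

We insert this in~\eqref{eq:local}. There are at most $y$ primes, so the
factors $2kp$ contribute $N^{o(1)}$. By~\eqref{eq:bp} we conclude that
\[
\cM_N(\vu)\le\|\vu\|^{8d}N^{-1/m+o(1)},
\]
uniformly in $\vu\ne\mathbf 0$. Multiplying by $|\widehat f(\vu)|$ and summing
over $\vu$, we obtain Theorem~\ref{thm:smooth}. \qed

\end{document}
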